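\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}{}[theorem]
\newcommand{\tf}{\mbox{$\theta$-free}}
\newcommand{\tb}{\mbox{$\theta$-based}}
\newcommand{\pet}{\mathbb{P}}
\newcommand{\codd}{\mathsf{c_{odd}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\tf{} matching covered graphs:\\ a short proof of the characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching covered graph is \emph{\tf{}} if one cannot find two vertices and three
internally disjoint odd paths between them such that the vertices off these paths are
covered exactly by a matching. Joshi, Diwan, Raghul and Kothari [arXiv:2407.05264] showed
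that the \tf{} graphs are precisely those built from $K_2$, $C_2$, $K_4$ and the Petersen
graph along barriers and $2$-separations. Their proof depends on two deep results: the
theorem of Edmonds, Lov\'asz and Pulleyblank on tight cuts, and the Thin Edge Theorem of
Carvalho, Lucchesi and Murty.

We give a short proof of the full characterization that uses neither result, and needs
nothing from matching theory beyond Tutte's $1$-factor Theorem. We examine the bridges of
a conformal bisubdivision of $K_4$. In a \tf{} brick, either there are no bridges, or one
ear forces two more and the three complete the Petersen graph.
\end{abstract}

\section{Introduction and summary of results}

Throughout, graphs are finite and may have parallel edges but no loops. Undefined terms
are as in the books of Bondy and Murty~\cite{BM} and of Lucchesi and Murty~\cite{LM}. A
path is \emph{odd} or \emph{even} according to its number of edges, and a component
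according to its number of vertices. We write $\codd(G)$ for the number of odd components
of $G$, and $\partial(L)$ for the set of edges with exactly one end in a subgraph $L$.

Call a graph \emph{matchable} when it possesses a perfect matching. The one theorem that
we take from the literature is the following~\cite{Tutte}.

\begin{theorem}\label{tutte}{\sc[Tutte's $1$-factor Theorem]}\newline
A graph $G$ of even order fails to be matchable if and only if
$\codd(G-T)\geqslant |T|+2$ for some $T\subseteq V(G)$.
\end{theorem}

If $G$ is matchable, then $\codd(G-B)\leqslant|B|$ for every $B\subseteq V(G)$. A set
attaining equality is a \emph{barrier}, and it is \emph{nontrivial} if $|B|\geqslant2$.
Applying Theorem~\ref{tutte} to $G-u-v$ gives the next statement.

\begin{proposition}\label{pair}
Distinct vertices $u$ and $v$ of a matchable graph $G$ lie in a common barrier exactly
when $G-u-v$ is not matchable.\qed
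\end{proposition}

A matchable graph $G$ is \emph{bicritical} if it has no nontrivial barrier, that is, if
$G-u-v$ is matchable for all distinct $u$ and $v$. A connected graph on two or more
vertices is \emph{matching covered} if its perfect matchings together use all of its
edges.

\begin{proposition}\label{tight}
Let $B$ be a nonempty barrier of a matching covered graph $G$. Then every component $L$
of $G-B$ is odd, and every perfect matching has exactly one edge in $\partial(L)$. In
particular, $G$ has no cut vertex.
\end{proposition}
\begin{proof}
A perfect matching joins each of the $|B|$ odd components to $B$, and this uses up $B$.
So each odd component gets exactly one such edge, and no perfect matching joins $B$ to an
even component. As $G$ is matching covered, there is no even component. For the last
assertion, note that every single vertex is a barrier.
\end{proof}

\subsection{\tf{}ness and its origin}

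Replacing the edges of a graph $J$ by internally disjoint odd paths produces a
\emph{bisubdivision} of $J$, whose \emph{branch vertices} are the original vertices of
$J$. A subgraph $H$ of $G$ is \emph{conformal} when $G-V(H)$ is matchable. Let $\theta$
be the graph with two vertices and three parallel edges. A matching covered graph is
\emph{\tb{}} if some conformal subgraph of it is a bisubdivision of $\theta$, and is
\emph{\tf{}} otherwise.

The notion comes from the ear decompositions of Lov\'asz and Plummer~\cite{LP}. These show
that, apart from $K_2$ and the even cycles, each matching covered graph has a conformal
bisubdivision of $\theta$ or of $K_4$; see~\cite{JDRK}, and~\cite{KLLS} for a
strengthening. Kothari and Murty~\cite{KM} determined the planar graphs that avoid $K_4$
in this sense. Joshi, Diwan, Raghul and Kothari~\cite{JDRK} determined all the graphs
that avoid $\theta$. Their basic examples are listed below, and the parity argument is
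essentially theirs.

\begin{proposition}\label{basic}
The graphs $K_2$, $C_2$, $K_4$ and the Petersen graph $\pet$ are \tf.
\end{proposition}
\begin{proof}
This is clear for $K_2$ and $C_2$. A conformal cycle is the symmetric difference of two
perfect matchings. Distinct perfect matchings of $K_4$ are disjoint, and any two of the
six perfect matchings of $\pet$ share exactly one edge. So all conformal cycles have
length four in $K_4$, and length eight in $\pet$. The three cycles of a conformal
bisubdivision of $\theta$ are conformal. Its three paths would therefore all have length
two, or all have length four, whereas they are odd.
\end{proof}

\subsection{The characterization of \tf{} graphs}

Let $G$ be matching covered, and let $B$ be a nonempty barrier. Each component $L$ of
$G-B$ determines a \emph{$B$-fragment} $G_L$, obtained by shrinking all the vertices
outside $L$ to one vertex. Its edge set is $E(L)\cup\partial(L)$.

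A \emph{$2$-separation} is a vertex cut $S=\{u,v\}$ which is not a barrier. By parity,
all the components of $G-S$ are then even. Each component $L$ determines a \emph{marked
$S$-component}, which is $G[V(L)\cup S]$ with an additional \emph{marker edge} $uv$.

We can now state the result of~\cite{JDRK} that we are going to prove.

\begin{theorem}\label{main}{\sc[Main Theorem: Characterization of \tf{} Graphs]}\newline
For a matching covered graph $G$ to be \tf, it is necessary and sufficient that one or
more of the following hold:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $G$ is one of $K_2$, $C_2$, $K_4$ and $\pet$;
\item $G$ has a nontrivial barrier, and for every nontrivial barrier $B$, all the
$B$-fragments are \tf;
\item $G$ has a $2$-separation, and for every $2$-separation $S$, there are exactly two
marked $S$-components, and each is \tf.
\end{enumerate}
\end{theorem}

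As in~\cite{JDRK}, the theorem splits into three parts. By a \emph{brick} we mean a
$3$-connected bicritical graph of order at least four. (By~\cite{ELP}, this agrees with
the usual definition through tight cuts, but we shall not need that fact.)

\begin{theorem}\label{barrier}{\sc[Reduction at a Barrier]}\newline
Let $B$ be a nonempty barrier of a matching covered graph $G$. The $B$-fragments are
matching covered, and $G$ is \tf{} if and only if they all are.
\end{theorem}

\begin{theorem}\label{twosep}{\sc[Reduction at a $2$-separation]}\newline
Let $S$ be a $2$-separation of a matching covered graph $G$. The marked $S$-components
are matching covered, and $G$ is \tf{} if and only if there are exactly two of them and
each is \tf.
\end{theorem}

\begin{theorem}\label{bricks}{\sc[\tf{} Bricks]}\newline
Every \tf{} brick is either $K_4$ or $\pet$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from these three]
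Sufficiency follows from Proposition~\ref{basic} and Theorems~\ref{barrier}
and~\ref{twosep}. Now let $G$ be \tf. If it has a nontrivial barrier or a $2$-separation,
the same two theorems give (ii) or (iii). Otherwise $G$ is bicritical and has no vertex
cut of size one or two. If its order is two, then it is $K_2$ or $C_2$. If not, it is a
brick, and Theorem~\ref{bricks} gives (i).
\end{proof}

\subsection{The earlier proof, and ours}

The only earlier proof known to us is the one in~\cite{JDRK}. It reaches bricks through
the theorem of Edmonds, Lov\'asz and Pulleyblank~\cite{ELP} on tight cuts. It then proves
Theorem~\ref{bricks} by induction, using the Thin Edge Theorem of Carvalho, Lucchesi and
Murty~\cite{CLM06}. That theorem builds on their two-part resolution of a conjecture of
Lov\'asz~\cite{CLM02a,CLM02b}, and it already lists $\pet$ among its exceptions. The
related generation theorem of Norine and Thomas~\cite{NT} also has a long proof. Thus most
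of the difficulty of Theorem~\ref{main}, including the reason why $\pet$ occurs, has so
far been located in the theory of brick generation.

Our contribution is a direct proof of Theorem~\ref{bricks}. In a \tf{} bicritical graph,
each bridge of a conformal cycle attaches to only one color class of the cycle, and ears
of opposite colors are forced to cross. Two crossing ears give a conformal bisubdivision
of $K_4$. If that is not the whole brick, three further ears extend it to a bisubdivision
of $\pet$, and the symmetry of $\pet$ shows that nothing else is present.

Several ingredients have precedents. Bridges are a classical tool developed by Tutte;
see~\cite{BM}. Enlarging a conformal bisubdivision by alternating paths, while tracking
the parities of their ends, is the method of Norine and Thomas~\cite{NT}. Giannopoulou
and Wiederrecht~\cite{GW} study crossing paths over a conformal cycle in the bipartite
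setting. Lemma~\ref{ear} is an application of Tutte's Theorem of a standard kind.

The two reductions are proved in~\cite{JDRK} for larger classes of cubic graphs in place
of $\theta$. Theorem~\ref{main} needs only $\theta$, and we treat only that case. Our
proof of Theorem~\ref{twosep} is essentially theirs. For Theorem~\ref{barrier} we keep
their plan, and the edge parities of~\cite{KM}, but replace the supporting lemmas by one
count and one alternating path argument.

\subsection{Organization of this paper}

Theorems~\ref{barrier} and~\ref{twosep} are proved in Sections~\ref{sec:barrier}
and~\ref{sec:twosep}. Section~\ref{sec:ears} develops the facts about ears from which
Theorem~\ref{bricks} is derived in Section~\ref{sec:bricks}. The last two sections are
independent of the first two.

\section{Proof of the Main Theorem}

\subsection{Reducing at a barrier: a proof of Theorem~\ref{barrier}}\label{sec:barrier}

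For a component $L$ of $G-B$, let $z$ denote the shrunken vertex of $G_L$. By
Proposition~\ref{tight}, each perfect matching of $G$ restricts to one of $G_L$, so $G_L$
is matching covered. The next two lemmas complete the proof.

\begin{lemma}
If $G$ is \tb, then so is some $B$-fragment.
\end{lemma}
\begin{proof}
Let $H$ be a conformal bisubdivision of $\theta$, with $xy$-paths $P_1,P_2,P_3$, and let
$M$ be a perfect matching of $G-V(H)$. Call an edge of $P_i$ \emph{odd} or \emph{even}
according to its position on $P_i$, counted from $x$. The even edges and $M$ form a
perfect matching of $G-x-y$. By Proposition~\ref{pair}, we may thus assume that $x$ lies
in a component $L$ of $G-B$.

Let $M_i$ consist of $M$, the odd edges of $P_i$, and the even edges of the other two
paths. It is a perfect matching of $G$, and so has exactly one edge in $\partial(L)$. If
$\partial(L)$ contains $\alpha$ odd edges, $\beta$ even edges and $\gamma$ edges of $M$,
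summing over $i$ gives
\[ \alpha+2\beta+3\gamma=3 . \]
There are three solutions $(\alpha,\beta,\gamma)$.
\begin{itemize}[itemsep=0pt]
\item For $(0,0,1)$, the graph $H$ lies within $L$.
\item For $(1,1,0)$, not all three paths leave $L$, so $y\in V(L)$. Hence one path leaves
$L$ and returns, using edges of opposite parity. Shrinking replaces an even subpath of it
by a path of length two through $z$.
\item For $(3,0,0)$, the edge of $M_i$ in $\partial(L)$ is an odd edge of $P_i$. So each
$P_i$ meets $\partial(L)$ once, and shrinks to an odd $xz$-path.
\end{itemize}
In each case $H$ shrinks to a bisubdivision $H'$ of $\theta$ in $G_L$, and
$M\cap E(G_L)$ is a perfect matching of $G_L-V(H')$.
\end{proof}

\begin{lemma}
If some $B$-fragment $G_L$ is \tb, then so is $G$.
\end{lemma}
\begin{proof}
Put $F:=G-V(L)$. If an edge of $\partial(L)$ has its end $b$ in $B$, then a perfect
matching of $G$ through this edge shows that $F-b$ is matchable.

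Let $H$ be a conformal bisubdivision of $\theta$ in $G_L$. If $z\notin V(H)$, a perfect
matching of $G_L-V(H)$ has one edge in $\partial(L)$, and so extends to a perfect matching
of $G-V(H)$. Assume then that $z$ has degree $d\in\{2,3\}$ in $H$. Let $b_1,\dots,b_d$ be
the ends in $B$, not necessarily distinct, of the edges of $H$ at $z$. Let $N_i$ be a
perfect matching of $F-b_i$.

The component of $N_1\sd N_2$ at $b_1$ is an even $b_1b_2$-path $Q$, possibly a single
vertex, and $N_1$ contains a perfect matching of $F-V(Q)$. If $d=2$, replacing $z$ by $Q$
turns $H$ into a conformal bisubdivision of $\theta$ in $G$.

If $d=3$, follow the $b_3b_1$-path in $N_1\sd N_3$ from $b_3$ up to its first vertex $c$
on $Q$, and call this segment $R$. Unless $R$ is a single vertex, its first edge is in
$N_1$ and its last edge is not. So $R$ is even, and $N_1$ contains a perfect matching of
$F-V(Q\cup R)$.

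Suppose that $c$ divides $Q$ into two odd paths. Then $b_1,b_2,b_3$ are distinct. The
interiors of these two paths and the path $R-b_3$ all have even order, so
$F-\{b_1,b_2,b_3\}$ is matchable. This is impossible, since deleting the other $|B|-3$
vertices of $B$ from that graph leaves $|B|-1$ odd components. Hence $Q\cup R$ consists
of three even paths from $c$ to $b_1,b_2,b_3$. Replacing $z$ by $Q\cup R$ turns $H$ into
a conformal bisubdivision of $\theta$ in $G$.
\end{proof}

\subsection{Reducing at a $2$-separation: a proof of Theorem~\ref{twosep}}
\label{sec:twosep}

Let $S=\{u,v\}$, let $L_1,\dots,L_k$ be the components of $G-S$, and let $G_1,\dots,G_k$
be the corresponding marked $S$-components. As the $L_i$ are even, a perfect matching of
$G$ matches $u$ and $v$ either to each other or into the same $L_i$. The latter occurs for
each $i$, since $G$ is matching covered. This has three consequences.
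\begin{itemize}[itemsep=0pt]
\item Each $L_i$ is matchable, and $G[V(L_i)\cup S]$ has a perfect matching with no edge
joining $u$ and $v$.
\item The symmetric difference of these two matchings contains an odd $uv$-path $Q_i$
through $L_i$ such that $L_i-V(Q_i)$ is matchable.
\item Each $G_i$ is matching covered. Indeed, restrict the perfect matchings of $G$ to
$G_i$, adding the marker edge whenever $u$ and $v$ are matched into another component.
\end{itemize}
If $k\geqslant3$, then $Q_1\cup Q_2\cup Q_3$ shows that $G$ is \tb. So let $k=2$.

Suppose that $H$ is a bisubdivision of $\theta$ in $G_1$, and that $M$ is a perfect
matching of $G_1-V(H)$. If the marker edge is in $H$, replace it by $Q_2$, and add to $M$
a perfect matching of $L_2-V(Q_2)$. If it is in $M$, replace it by a perfect matching of
$G[V(L_2)\cup S]$. If it is in neither, add to $M$ a perfect matching of $L_2$. In each
case we see that $G$ is \tb. The same applies to $G_2$.

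Conversely, suppose that $H$ is a bisubdivision of $\theta$ in $G$, and that $M$ is a
perfect matching of $G-V(H)$. Two vertices cannot separate the branch vertices of $H$, so
we may assume that $L_2$ contains neither of them. Every cycle of $H$ contains both branch
vertices. Hence the edges of $H$ with an end in $L_2$ form internally disjoint $uv$-paths,
and if there are two or more such paths, then $u$ and $v$ are the branch vertices. In that
event at most one path of $H$ passes through $L_1$, and we interchange $L_1$ and $L_2$. So
we may assume that there is at most one such path.

If there is one, say $Q$, then $M$ contains a perfect matching of $L_2-V(Q)$. Thus $Q$ is
odd, and we replace it by the marker edge. If there is none, then $H\subseteq G_1$, and
$M$ has zero or two edges in $\partial(L_2)$; if it has two, we replace them by the marker
edge. Restricting the matching to $G_1$ now shows that $G_1$ is \tb.\qed

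\subsection{Ears and bridges in bicritical graphs}\label{sec:ears}

Let $H$ be a subgraph of $G$. An \emph{$H$-path} is a path of positive length whose ends
are in $H$, and whose edges and internal vertices are not. A \emph{bridge} of $H$ is
either an edge outside $H$ with both ends in $H$, or a component $L$ of $G-V(H)$ together
with the edges of $\partial(L)$ and their ends. Its vertices in $H$ are its
\emph{attachments}. Every $H$-path lies in one bridge, and any two attachments of a bridge
are joined by an $H$-path in that bridge. Distinct bridges meet only in $H$.

When $H$ is conformal, an \emph{ear} of $H$ is an $H$-path $P$ such that $H\cup P$ is
conformal. Ears are odd, by parity. Since each component of $G-V(H)$ is matched on its
own, \emph{adding to $H$ several ears from distinct bridges yields a conformal subgraph}.

\begin{lemma}\label{ear}{\sc[Finding an Ear]}\newline
Let $D$ be a bridge of a conformal subgraph $H$ of a bicritical graph $G$. Let $X$ and $Y$
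be disjoint subsets of $V(H)$, each containing an attachment of $D$, such that at most one
attachment of $D$ lies outside $X\cup Y$. Then $D$ contains an ear from $X$ to $Y$.
\end{lemma}
\begin{proof}
If $D$ is an edge, it is the desired ear. Otherwise, let $L:=D-V(H)$; this graph is
connected and matchable. Form $L^+$ by adding to $L$ two vertices $x$ and $y$, where $x$
is joined to the vertices of $L$ with a neighbor in $X$, and $y$ to those with a neighbor
in $Y$. If $L^+$ has a perfect matching, its symmetric difference with one of $L$ contains
an $xy$-path, and this path yields the desired ear.

If not, Theorem~\ref{tutte} gives a set $T$ with $\codd(L^+-T)\geqslant|T|+2$. Put
$t:=|T\cap\{x,y\}|$. At least $|T|+t$ of these odd components contain neither $x$ nor $y$,
and they are components of $L-(T\cap V(L))$. As $L$ is matchable, $t=0$. As $L^+$ is
connected, $T\neq\emptyset$. So $L-T$ has $|T|$ odd components with no neighbor in
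$X\cup Y$. Choose $w\in V(H)$ so that $X\cup Y\cup\{w\}$ contains all the attachments of
$D$. Then $\codd(G-T-w)\geqslant|T|$, and by parity $\codd(G-T-w)\geqslant|T|+1$. Thus
$T\cup\{w\}$ is a nontrivial barrier, a contradiction.
\end{proof}

For the remainder of this section, $G$ is a \tf{} bicritical graph. We color the vertices
of any conformal cycle alternately black and white.

\begin{lemma}\label{color}
All the attachments of a bridge of a conformal cycle $C$ have the same color.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{ear} gives an ear from a black vertex to a white one, and its union
with $C$ is a conformal bisubdivision of $\theta$.
\end{proof}

We may therefore speak of black and white bridges and ears of $C$.

Next, let $K$ be a conformal bisubdivision of $K_4$. We always label its branch vertices
$1,2,3,4$, and write $P_{ij}$ for the path corresponding to the edge $ij$, and
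$P^\circ_{ij}$ for its set of internal vertices. A vertex of $P_{ij}$ has \emph{type} $i$
if its distance from $i$ along $P_{ij}$ is even, and type $j$ otherwise. Thus the branch
vertex $i$ has type $i$, and the types $i$ and $j$ alternate along $P_{ij}$.

Removing two disjoint paths from $K$, say $P_{13}$ and $P_{24}$ except for their ends,
leaves a conformal cycle. On it, types $1$ and $3$ make up one color class, and types $2$
and $4$ the other.

\begin{lemma}\label{type}
All the attachments of a bridge of $K$ have the same type.
\end{lemma}
\begin{proof}
Suppose that a $K$-path has ends of types $1$ and $2$, say, and let $C$ be the cycle just
described. If the end of type $1$ is not on $C$, it is in $P^\circ_{13}$, and we prolong
the path along $P_{13}$ to the vertex $1$. If the end of type $2$ is not on $C$, we
likewise prolong the path along $P_{24}$ to the vertex $2$. The result is a $C$-path whose
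ends have different colors, contrary to Lemma~\ref{color}.
\end{proof}

Accordingly, bridges and ears of $K$ have types too.

An ear of a conformal cycle $C$ \emph{separates} two vertices of $C$ if deleting the ends
of the ear from $C$ leaves them in different components. Two ears \emph{cross} if each
separates the ends of the other. The next lemma limits crossings, and the one after it
forces them.

\begin{lemma}\label{cross}{\sc[Crossing Ears]}\newline
Let $P$ be a black ear of a conformal cycle $C$, and let $Q$ be a white ear crossing $P$.
Then $C\cup P\cup Q$ is a conformal bisubdivision of $K_4$, and every other white ear that
crosses $P$ shares an internal vertex with $Q$.
\end{lemma}
\begin{proof}
The ears $P$ and $Q$ lie in distinct bridges, and their ends cut $C$ into four odd paths.
This proves the first assertion. Let $K:=C\cup P\cup Q$, and label the ends of $Q$ by $2$
and $4$. The white vertices of $C$ have type $2$ on one side of $P$, and type $4$ on the
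other. Any white ear is disjoint from $P$. So another white ear that crossed $P$, and
shared no internal vertex with $Q$, would be a $K$-path with ends of types $2$ and $4$.
This contradicts Lemma~\ref{type}.
\end{proof}

\begin{lemma}\label{sep}{\sc[Separating Ears]}\newline
Any two vertices of the same color on a conformal cycle $C$ are separated by an ear of the
other color.
\end{lemma}
\begin{proof}
Suppose that no white ear separates the black vertices $u$ and $v$. Let $U$ be the set of
black vertices that no white ear separates from $u$; it contains $u$ and $v$. The graph
$C-U$ consists of $|U|$ paths of odd order, which we call \emph{arcs}.

\begin{statement}\label{arcs}
No ear of $C$ joins two distinct arcs.
\end{statement}
\begin{proof}
A white ear joining distinct arcs would separate two vertices of $U$, and hence would
separate one of them from $u$. So there is no such ear. By Lemma~\ref{ear}, applied to an
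arc and the rest of $C$, each white bridge has all its attachments in one arc.

Now let $P$ be a black ear with ends $a$ and $a'$ in distinct arcs $A$ and $A'$. As
$a\notin U$, some white ear $Q$ separates $a$ from $u$. Its ends lie in $A$, because
deleting any other arc from $C$ leaves a path containing $a$ and $u$. As $C-V(A)$ is a
path containing $u$ and $a'$, the ear $Q$ separates $a$ from $a'$; that is, it crosses
$P$. In the same way, some white ear with both ends in $A'$ crosses $P$. These two white
ears lie in distinct bridges, contrary to Lemma~\ref{cross}.
\end{proof}

Let $M$ and $N$ be perfect matchings of $G-V(C)$ and $G-u-v$, respectively. The vertices
of degree one in $M\sd N$ are exactly those of $C-u-v$, and the paths of $M\sd N$ pair
them up. Each of these paths is an edge of $C$, or is a $C$-path whose interior is matched
by $M$ and hence is an ear. Every arc has odd order, so it has a vertex whose partner is
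outside the arc. By~\ref{arcs}, that partner belongs to $U\setminus\{u,v\}$. But there are
$|U|$ arcs and only $|U|-2$ such vertices, a contradiction.
\end{proof}

\subsection{Determining the \tf{} bricks: a proof of Theorem~\ref{bricks}}
\label{sec:bricks}

Let $G$ be a \tf{} brick. We first show how the Petersen graph arises. Given a conformal
bisubdivision $K$ of $K_4$ and a vertex $x$ in $P^\circ_{1j}$, let $I(x)$ be the set of
vertices strictly between $1$ and $x$ on $P_{1j}$. An ear \emph{leaves} $I(x)$ if exactly
one of its ends is in $I(x)$.

\begin{lemma}\label{three}{\sc[One Ear Forces Two More]}\newline
Let $R_1$ be an ear of $K$ with ends $x\in P^\circ_{12}$ and $y\in P^\circ_{13}$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Some ear $R_2$ of type $2$ leaves $I(x)$, and some ear $R_3$ of type $3$ leaves
$I(y)$.
\item Any such ears $R_2$ and $R_3$ have their other ends in $P^\circ_{23}$, and
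$K\cup R_1\cup R_2\cup R_3$ is a conformal bisubdivision of $\pet$, arranged as in
Figure~\ref{fig}.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,fill=black,inner sep=0pt,minimum width=5pt}]
\draw (0,0) circle (2.2);
\foreach \i/\lab in {0/1,1/{x'},2/x,3/2,4/{y''},5/{x''},6/3,7/y,8/{y'}}{
  \node[vtx] (v\i) at (90+40*\i:2.2) {};
  \node at (90+40*\i:2.6) {$\lab$};
}
\node[vtx] (h) at (0,0) {};
\node at (0,-0.3) {$4$};
\draw (h)--(v0) (h)--(v3) (h)--(v6);
\draw[very thick,magenta] (v2)--(v7) node[pos=0.14,below] {$R_1$};
\draw[very thick,magenta] (v1)--(v5) node[pos=0.84,right] {$R_2$};
\draw[very thick,magenta] (v8)--(v4) node[pos=0.14,left] {$R_3$};
\end{tikzpicture}
\caption{$K$ (thin lines) and three ears (thick lines); each line stands for an odd path}
\label{fig}
\end{figure}

\begin{proof}
By Lemma~\ref{type}, both $x$ and $y$ have type $1$. Consider the conformal cycle
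$C:=P_{12}\cup P_{24}\cup P_{34}\cup P_{13}$, with types $1$ and $4$ black, and types $2$
and $3$ white. Note that $R_1$ is a black ear of $C$.

(i) By Lemma~\ref{sep}, a white ear of $C$ separates $1$ from $x$. Exactly one of its ends
is in $I(x)$, and that end has type $2$. Following the ear from there to the next vertex
of $K$ gives a $K$-path whose other end is not in $I(x)$. Lemma~\ref{ear}, applied to the
bridge of $K$ containing this path with $X:=I(x)$ and $Y:=V(K)\setminus I(x)$, gives
$R_2$. The ear $R_3$ is obtained symmetrically.

(ii) Let $R_2$ have ends $x'\in I(x)$ and $x''$, and let $R_3$ have ends $y'\in I(y)$ and
$y''$. Having type $2$, the vertex $x''$ lies on $C$ or in $P^\circ_{23}$. In the first
case put $Q_2:=R_2$. In the second, let $Q_2$ be $R_2$ followed by the segment of $P_{23}$
from $x''$ to $2$. The vertices of $K$ outside $C\cup Q_2$ are those of $P^\circ_{14}$
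and what remains of $P^\circ_{23}$, and each of these two stretches has even order. So
$Q_2$ is a white ear of $C$. One of its ends is in $I(x)$. The other has type $2$ and is
not in $I(x)$, so it is off the segment of $C$ from $x$ through $1$ to $y$. Thus $Q_2$
crosses $R_1$.

Define $Q_3$ symmetrically from $R_3$, using the segment of $P_{23}$ from $y''$ to $3$ if
$y''\in P^\circ_{23}$. It is another white ear of $C$ that crosses $R_1$. By
Lemma~\ref{cross}, $Q_2$ and $Q_3$ share an internal vertex. As $R_2$ and $R_3$ lie in
distinct bridges of $K$, this vertex is on $P_{23}$. Hence $x''$ and $y''$ both belong to
$P^\circ_{23}$, and $y''$ lies between $2$ and $x''$.

The cycle $P_{12}\cup P_{23}\cup P_{13}$ therefore visits
\[ 1,\ x',\ x,\ 2,\ y'',\ x'',\ 3,\ y,\ y' \]
in this cyclic order. Consecutive vertices of the list have different types, so the nine
segments between them are odd. The ears $R_1,R_2,R_3$ have different types, and thus lie
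in distinct bridges. So $K\cup R_1\cup R_2\cup R_3$ is a conformal bisubdivision of the
graph in Figure~\ref{fig}, which is $\pet$.
\end{proof}

\begin{theorem}{\sc[Theorem~\ref{bricks}, Restated]}\newline
The \tf{} brick $G$ is either $K_4$ or $\pet$.
\end{theorem}
\begin{proof}
We begin with two facts that hold for every conformal bisubdivision $K$ of $K_4$ in $G$.
Call a triple $\{i,j,k\}$ of its branch vertices \emph{active} if an ear of $K$ joins two
of the sets $P^\circ_{ij},P^\circ_{ik},P^\circ_{jk}$. By Lemma~\ref{three}, every two of
these sets are then joined by an ear.

\begin{statement}\label{one}
At most one triple is active.
\end{statement}
\begin{proof}
Suppose that $\{1,2,3\}$ and $\{1,2,4\}$ are active. Take an ear from $x\in P^\circ_{12}$
to $P^\circ_{13}$, and an ear from $\tilde x\in P^\circ_{12}$ to $P^\circ_{14}$. By
symmetry, assume that $I(x)\subseteq I(\tilde x)$. Lemma~\ref{three}, applied to the first
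ear, gives an ear of type $2$ from $I(x)$ to $P^\circ_{23}$. This ear also leaves
$I(\tilde x)$. By Lemma~\ref{three} applied to the second ear, it must end in
$P^\circ_{24}$, a contradiction.
\end{proof}

\begin{statement}\label{cubic}
If a branch vertex $i$ is in no active triple, then the three paths $P_{ij}$ are single
edges, and $i$ has degree three in $G$.
\end{statement}
\begin{proof}
Suppose that $P^\circ_{ij}\neq\emptyset$. Since $G-i-j$ is connected, some bridge of $K$
has attachments in both $X:=P^\circ_{ij}$ and $Y:=V(K)\setminus V(P_{ij})$. By
Lemma~\ref{type}, at most one of $i$ and $j$ is an attachment of this bridge. So
Lemma~\ref{ear} gives an ear from $X$ to $Y$. Its type is $i$ or $j$, and thus its end in
$Y$ belongs to $P^\circ_{ik}$ or $P^\circ_{jk}$ for some third branch vertex $k$. Then
$\{i,j,k\}$ is active, contrary to the hypothesis.

So the three paths at $i$ are single edges, and $i$ is the only vertex of type $i$. Every
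bridge has at least two attachments, as $G$ has no cut vertex. By Lemma~\ref{type}, no
bridge attaches at $i$.
\end{proof}

Now take two edges of $G$ with exactly one common end, and a perfect matching through
each. Their symmetric difference contains a conformal cycle of length at least four. By
Lemma~\ref{sep}, this cycle has a white ear, and a black ear that separates the ends of
the white one. By Lemma~\ref{cross}, $G$ has a conformal bisubdivision $K$ of $K_4$.

If no triple of $K$ is active, then \ref{cubic} applies to all four branch vertices. As
$G$ is connected, $G=K=K_4$.

Otherwise, Lemma~\ref{three} gives a conformal bisubdivision $H$ of $\pet$. Let $v$ be any
of its ten branch vertices. Since $\pet$ is vertex-transitive, $H$ may be drawn as in
Figure~\ref{fig} with $v$ at the center. The thin lines then form a conformal
bisubdivision $K'$ of $K_4$, and the thick lines are ears of $K'$. So the triple of $K'$
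that omits $v$ is active. By~\ref{one}, $v$ is in no active triple of $K'$.
By~\ref{cubic}, the three paths of $H$ at $v$ are single edges, and $v$ has degree three
in $G$. This holds for every $v$, and $G$ is connected. Hence $G=H=\pet$.
\end{proof}

With Theorems~\ref{barrier}, \ref{twosep} and~\ref{bricks} established, the proof of
Theorem~\ref{main} is complete.

\end{document}
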